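\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}{\Large\bf State spaces for free stochastic dynamics in continuum:\\
Necessary and sufficient conditions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Infinitely many particles move independently according to a Markov
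process $M$. Let $\Theta_V$ be the set of configurations with $O(V(r))$
particles in the ball of radius $r$. Kondratiev, Lytvynov and R\"ockner gave
sufficient conditions for the system to stay in $\Theta_V$ and to have cadlag
paths, when $V$ is a power of a doubling volume function. We give necessary and
sufficient conditions, for every cadlag Markov process and every growth function
$V$. Unless the particles move superexponentially fast in terms of $V$, these
conditions reduce to one explicit estimate on the transition kernels of $M$. We
show that this speed threshold is sharp. For L\'evy particles in $\R^d$ with
L\'evy measure $\nu$, and $V(r)=r^{\alpha d}$ with $\alpha\ge1$, the criterion is
the convergence of $\sum_{n\ge2}n^{\alpha d-1}\sup_{|x|\ge n}\nu(B(x,1))$. For
radially decreasing jump kernels this requires $d$ fewer moments than the known
condition. For every Hunt process we also find the largest state space.
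\end{abstract}

\section{Introduction}

Consider infinitely many particles in a space $X$, each following a Markov
process $M$ independently of the others. With a Poisson initial distribution,
such systems go back to Doob \cite{Doob}; see also \cite{ST}. If the initial
configuration is prescribed, particles arriving from far away may accumulate in
a bounded set. One therefore looks for a \emph{state space}: a set of locally
finite configurations such that the system started from any of them a.s.\ stays
in the set at all times and has vaguely cadlag paths.

Kondratiev, Lytvynov and R\"ockner studied this problem for Brownian particles in
\cite{KLR03} and for general $M$ in \cite{KLR}. On a Riemannian manifold of
infinite volume they introduced, for $\alpha\ge1$, the set $\Theta_\alpha$ of
configurations with $O(\vol(B(r))^\alpha)$ points in the ball $B(r)$. Their main
result \cite[Theorem~3.1]{KLR} says that $\Theta_\alpha$ is a state space if
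\begin{equation}\label{doubling}
\vol(B(\beta r))\le C\beta^m\vol(B(r)),\qquad r>0,\ \beta\ge1,
\end{equation}
and if, for some $\epsilon>0$ and all $\delta>0$,
\begin{equation}\label{old}
\sum_{n=1}^\infty\sup_{x\in X}
P^x\big(\tau_{B(x,\delta n^{1/(\alpha m)})^c}\le\epsilon\big)<\infty,
\end{equation}
where $\tau$ denotes a hitting time.\footnote{We refer to the arXiv version of
\cite{KLR}. There the event in \eqref{old} is printed with ``$>\epsilon$'', but
it is used as written here.} In effect, \eqref{old} asks for a moment of order
$\alpha m$ of the displacement.

The later study \cite{KKOSS} of the free Kawasaki dynamics in $\R^d$ relies on
this theorem. To construct the process on $\Theta_1$, it assumes that the jump
kernel is $O(|y|^{-\beta})$ with $\beta>2d$. For Brownian particles,
configurations of exponential growth on manifolds with Ricci curvature bounded
below are used in \cite{EH} to define the heat semigroup, and tempered
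configurations in $\R^d$ are treated in \cite{KM}. For reversible diffusions,
\cite{Kaw} proves that the particle density is preserved at the level of
capacity. We know of no earlier characterization of the processes for which
$\Theta_\alpha$ is a state space.

We give such a characterization. We replace $\vol(B(r))^\alpha$ by an arbitrary
growth function $V(r)$ and call the resulting set $\Theta_V$. We assume neither
\eqref{doubling} nor any symmetry of $M$. Invariance of $\Theta_V$ at each fixed
time turns out to be equivalent to an explicit condition (K) on the functions
$p_t(x,B(r))$, where $p_t$ are the transition kernels of $M$
(Theorem~\ref{kernels}). The set $\Theta_V$ is a state space if and only if a
hitting condition and a maximal inequality for finite systems hold
(Theorem~\ref{general}). Under a weak speed bound, which follows from
\eqref{doubling}--\eqref{old} in the setting of \cite{KLR} and allows jump rates
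as large as $e^{CV(r)}$ in $B(r)$, condition (K) alone is necessary and sufficient
(Theorem~\ref{explicit}). The speed bound is sharp, and without it no condition
on the functions $p_t(x,B(r))$ can be necessary and sufficient
(Theorem~\ref{sharp}). It is noted in \cite{KLR} that a state space is not
unique; for Hunt processes we identify the largest one (Theorem~\ref{largest}).

The applications are the following.
\begin{itemize}
\item For Brownian motion, every $\Theta_\alpha$ is a state space if the Ricci
curvature is bounded below. This includes hyperbolic spaces, where
\eqref{doubling} fails.
\item For the free Kawasaki dynamics with bounded rates, we obtain an exact
criterion in terms of the jump kernel.
\item For L\'evy processes, we obtain an exact criterion in terms of the L\'evy
measure. If its density is of order $|y|^{-\beta}$ at infinity, then
$\Theta_\alpha$ is a state space precisely when $\beta>\alpha d$, whereas
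\eqref{old} requires $\beta>(\alpha+1)d$.
\end{itemize}

Our necessity proofs superpose thinned and time-shifted copies of finite systems
which behave badly. This is a condensation of singularities, in the spirit of
Stein's maximal principle \cite{Stein}. Exceptional times are then found by a
Baire category argument, as is familiar for the fast times of Brownian motion;
see also \cite{BHPS} for almost sure properties that fail at exceptional times.

Section~\ref{sec2} deals with fixed times and Section~\ref{sec3} with paths.
Section~\ref{sec4} contains the examples, and Section~\ref{sec5} proves that the
speed bound is sharp.

\section{Markov semigroup of kernels on $\Theta_V$}\label{sec2}

Let $X$ be an unbounded metric space whose closed balls are compact, for instance
a complete, connected, non-compact Riemannian manifold. Fix $x_0\in X$ and put
$|x|:=\dist(x_0,x)$. We write $B(x,r)$ for the \emph{open} ball and
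$B(r):=B(x_0,r)$, so that $B(0)=\varnothing$. Let $\ddot\Gamma$ be the space of
configurations, that is, integer-valued Radon measures $\gamma=\sum_i\eps_{x_i}$
on $X$, with the vague topology. A configuration is \emph{simple} if the $x_i$
are distinct. We write $\la f,\mu\ra:=\int f\,d\mu$.

Let $V:\N\to\N$ be non-decreasing and unbounded, and put $V(0):=0$. For a Borel
measure $\mu$ on $X$, define
$$\|\mu\|:=\sup_{r\in\N}\frac{\mu(B(r))}{V(r)},\qquad
\Theta_V:=\{\gamma\in\ddot\Gamma:\|\gamma\|<\infty\}.$$
Below, $r$ is always an integer. Put $W(n):=\sup_{r\in\N}V(r+n)/V(r)$, so that
$W(n)\le W(1)^n$. If $W(1)<\infty$, closed balls lead to the same set $\Theta_V$.
On a manifold of infinite volume we write $\Theta_\alpha$ for $\Theta_V$ with
$V(r)=\lceil\vol(B(r))^\alpha\rceil$. Under \eqref{doubling}, the set used in
\cite{KLR} consists of the simple infinite elements of our $\Theta_\alpha$; see
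Remark~\ref{simple}.

Let $\hat X=X\cup\{\Delta\}$ be the one-point compactification; functions on $X$
are extended by $0$ at $\Delta$. Throughout,
$M=((\xi_t)_{t\ge0},(P^x)_{x\in\hat X})$ is a time homogeneous Markov process with
cadlag paths in $\hat X$ and Borel transition kernels, such that $P^x(\xi_0=x)=1$
and $\Delta$ is absorbing. Its kernels restricted to $X$ are denoted by $p_t$.
They may be sub-Markov.

A \emph{system} is a finite or countable family of independent copies $\xi^i$ of
$M$, with arbitrary initial laws $\rho_i$ on $\hat X$. Its \emph{intensity} is the
restriction of $\sum_i\rho_i$ to $X$, and its state at time $t$ is
$$\gamma_t:=\sum_i\mathbf 1_X(\xi^i_t)\,\eps_{\xi^i_t}.$$
If the particles start at the points of a configuration $\gamma$, we use the
symbols $\PP^\gamma$ and $\EE^\gamma$, and we denote the law of $\gamma_t$ by
$\PP_t(\gamma,\cdot)$.

For a bounded Borel function $f\ge0$ and a bounded kernel $q$ on $X$, set
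\begin{equation}\label{defN}
N(f):=\sum_{n=1}^\infty\big(V(n)-V(n-1)\big)\sup_{|x|\ge n-1}f(x),\qquad
\|q\|:=\sup_{r\in\N}\frac{N\big(q(\cdot,B(r))\big)}{V(r)}.
\end{equation}

\begin{thm}\label{kernels}
Let $t>0$. If $\|p_t\|<\infty$, then $\PP_t(\gamma,\Theta_V)=1$ for all
$\gamma\in\Theta_V$. If $\|p_t\|=\infty$, then $\PP_t(\gamma,\Theta_V)=0$ for some
$\gamma\in\Theta_V$. Hence $(\PP_t)_{t\ge0}$ is a Markov semigroup of kernels on
$\Theta_V$ if and only if
\begin{equation}\tag{K}
\|p_t\|<\infty\quad\text{for all }t>0.
\end{equation}
In this case $t\mapsto\|p_t\|$ is bounded on compact subsets of $(0,\infty)$.
\end{thm}

The proof rests on four lemmas, which are also used in Section~\ref{sec3}. The
first is a duality of the kind found in Beurling's paper \cite{Beu}. Let
$\mathcal U$ be the set of finite configurations $\eta$ with $\|\eta\|\le1$.

\begin{lem}\label{dual}
Let $f\ge0$ be bounded and Borel. Then
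$$N(f)=\sup_{\|\mu\|\le1}\la f,\mu\ra=\sup_{\eta\in\mathcal U}\la f,\eta\ra .$$
If $N(f)=\infty$, then $\la f,\gamma\ra=\infty$ for some $\gamma\in\Theta_V$.
\end{lem}

\begin{proof}
Put $a_n:=\sup_{|x|\ge n-1}f(x)$. If $N(f)<\infty$, then $a_n\downarrow0$ and
$f\le\sum_n(a_n-a_{n+1})\mathbf 1_{B(n)}$. Thus, for $\|\mu\|\le1$,
$$\la f,\mu\ra\le\sum_n(a_n-a_{n+1})V(n)=N(f).$$
Conversely, given $c\in(0,1)$, choose $x_n$ with $|x_n|\ge n-1$ and
$f(x_n)\ge ca_n$. Let $\gamma:=\sum_n(V(n)-V(n-1))\eps_{x_n}$. Since $x_n\in B(r)$
implies $n\le r$, we have $\|\gamma\|\le1$. Moreover $\la f,\gamma\ra\ge cN(f)$,
and the partial sums of $\gamma$ belong to $\mathcal U$.
\end{proof}

It follows that
\begin{equation}\label{opnorm}
\|q\|=\sup_{\|\mu\|\le1}\|\mu q\|=\sup_{\eta\in\mathcal U}\|\eta q\|,
\qquad\text{and so}\qquad \|qq'\|\le\|q\|\,\|q'\|.
\end{equation}
In particular, (K) needs to be checked only for small $t$.

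Call $u:[0,\infty)\to[0,\infty]$ \emph{right l.s.c.}\ if
$\liminf_{t'\downarrow t}u(t')\ge u(t)$ for all $t$. Since $B(r)$ is open,
$t\mapsto\mathbf 1_{B(r)}(\xi_t)$ has this property. It is preserved by sums, by
suprema and, in view of Fatou's lemma, by expectations. So $\gamma_t(B(r))$,
$\|\gamma_t\|$ and $\|p_t\|$ are right l.s.c.\ in $t$.

\begin{lem}\label{baire}
If a right l.s.c.\ function $u$ has infinite supremum on every non-empty open
subinterval of an open interval $J$, then $u=\infty$ on a dense subset of $J$.
\end{lem}

\begin{proof}
For every $k$, each non-degenerate subinterval of $J$ has an interior point $t$
with $u(t)>k$. Hence it contains an interval $[t,t+\delta]$, $\delta>0$, on which
$u>k$. Iterate this for $k=1,2,\dots$ and intersect the nested intervals.
\end{proof}

Let $I$ be a single time or an interval $[a,b)$. For a system, put
$$S(r,I):=\sup_{t\in I}\gamma_t(B(r)).$$
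For an interval, the supremum may be restricted to rational $t$, so $S(r,I)$ is a
random variable.

\begin{lem}\label{conc}
For every system, $\operatorname{Var}S(r,I)\le\EE S(r,I)$ whenever the right hand
side is finite. If $\EE S(r,I)\le CV(r)$ for all $r$, then
$\sup_{t\in I}\|\gamma_t\|<\infty$ a.s.
\end{lem}

\begin{proof}
We use the standard argument for self-bounding functions
\cite[Sections 3.1 and 3.3]{BLM}. Let the system be finite, put $S:=S(r,I)$, and
let $S_i$ be the same supremum without particle $i$. Then $S-S_i\in\{0,1\}$. Fix a
time at which $S$ is attained. We have $S_i=S$ unless $i$ is one of the $S$
particles in $B(r)$ at that time. The Efron--Stein inequality gives
$\operatorname{Var}S\le\EE\sum_i(S-S_i)^2\le\EE S$. For an infinite system, apply
monotone convergence to $\EE S^2\le(\EE S)^2+\EE S$.

For the second claim, let $r_k:=\max\{r\ge0:V(r)\le2^k\}$, $k\ge0$. By Chebyshev's
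inequality, $\PP(S(r_k,I)>(C+1)2^k)\le C2^{-k}$. So
$Z:=\sup_k2^{-k}S(r_k,I)$ is a.s.\ finite. Given $r\in\N$, take the least $k$ with
$V(r)\le2^k$. Then $S(r,I)\le S(r_k,I)\le2ZV(r)$.
\end{proof}

\begin{lem}\label{glue}
Let $\Sigma_n$, $n\in\N$, be finite systems whose intensities $\mu_n$ satisfy
$\sup_n\|\mu_n\|<\infty$. Suppose that $\EE S(r_n,I_n)\ge4^nV(r_n)$ for $\Sigma_n$,
with some $r_n\in\N$ and some $I_n$. Then there is $\gamma\in\Theta_V$ such that
$$\sup_{t\in I_n}\|\gamma_t\|\to\infty\quad\text{as }n\to\infty,\qquad
\PP^\gamma\text{-a.s.}$$
\end{lem}

\begin{proof}
Take the $\Sigma_n$ independent. Keep each particle of $\Sigma_n$ independently
with probability $2^{-n}$, and otherwise replace it by the constant path $\Delta$.
This gives a system $\Sigma_n'$ of intensity $2^{-n}\mu_n$. Let $\zeta_n$ be its
initial configuration. The union of the $\Sigma'_n$ has an intensity of finite
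norm. By Lemma~\ref{conc} with $I=\{0\}$, we get $\sum_n\zeta_n\in\Theta_V$ a.s.

Counting the retained particles at a time where the supremum for $\Sigma_n$ is
attained, we see that $\EE S(r_n,I_n)\ge2^nV(r_n)$ for $\Sigma'_n$. Put
\begin{equation}\label{Fn}
F_n(\zeta):=\PP^\zeta\big(S(r_n,I_n)<2^{n-1}V(r_n)\big).
\end{equation}
Lemma~\ref{conc} and Chebyshev's inequality give $\PP(S<\EE S/2)\le4/\EE S$, so
$\EE F_n(\zeta_n)\le2^{2-n}$. We can therefore fix a realization of $(\zeta_n)$
with $\gamma:=\sum_n\zeta_n\in\Theta_V$ and $\sum_nF_n(\zeta_n)<\infty$. Since
$F_n(\gamma)\le F_n(\zeta_n)$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernels}]
If $\|p_t\|<\infty$, then $\EE^\gamma\gamma_t(B(r))\le\|\gamma\|\,\|p_t\|V(r)$, and
Lemma~\ref{conc} applies with $I=\{t\}$. If $\|p_t\|=\infty$, then \eqref{opnorm}
provides $\eta_n\in\mathcal U$ and $r_n$ with $\eta_np_t(B(r_n))\ge4^nV(r_n)$.
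Lemma~\ref{glue} with $I_n=\{t\}$ yields $\gamma\in\Theta_V$ with
$\|\gamma_t\|=\infty$ a.s.

The labelled process $(\xi^i_t)_i$ is Markov, and the law of $(\gamma_t)$ does not
depend on the labelling, which can be chosen measurably in $\gamma$. So under (K)
the process $(\gamma_t)$ is Markov, with transition semigroup $(\PP_t)$ on
$\Theta_V$.

The last claim follows by a classical argument from semigroup theory. Let
$0<s<T$. By (K) and Lemma~\ref{baire}, $\|p_t\|$ is bounded on some interval
$[a,b]\subset(0,s)$ with $a<b$. Each $t\in[s,T]$ equals $t'+j(b-a)$ with
$t'\in[a,b]$ and an integer $0\le j\le T/(b-a)$. Then
$\|p_t\|\le\|p_{t'}\|\,\|p_{b-a}\|^j$.
\end{proof}

\section{The independent infinite particle process}\label{sec3}

We call $\Xi\subset\ddot\Gamma$ \emph{invariant} if, for every $\gamma\in\Xi$,
$\PP^\gamma$-a.s.\ $\gamma_t\in\Xi$ for all $t\ge0$. We call $\Xi$ a \emph{state
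space} if, in addition, $t\mapsto\gamma_t\in\ddot\Gamma$ is $\PP^\gamma$-a.s.\
cadlag for every $\gamma\in\Xi$. Put
$$h_{r,T}(x):=P^x\big(\xi_t\in B(r)\text{ for some }t\in[0,T)\big),$$
and consider the conditions
\begin{gather}
N(h_{r,T})<\infty\quad\text{for all }r\in\N,\ T>0,\tag{H}\\
\sup_{r\in\N}\ \sup_{\eta\in\mathcal U}\ \frac1{V(r)}\,
\EE^\eta\sup_{s\le t<T}\gamma_t(B(r))<\infty\quad\text{for all }0<s<T.\tag{M}
\end{gather}

\begin{thm}\label{general}
For every $M$ and every $V$ the following hold.
\begin{itemize}
\item[\rm(i)] $\Theta_V$ is invariant if and only if {\rm(M)} holds. In this case,
for each $\gamma\in\Theta_V$, the function $\|\gamma_t\|$ is $\PP^\gamma$-a.s.\
bounded on compact subsets of $(0,\infty)$.
\item[\rm(ii)] $\Theta_V$ is a state space if and only if {\rm(H)} and {\rm(M)}
hold. In this case $(\gamma_t)$ is a Markov process with transition function
$(\PP_t)$ and paths in $D([0,\infty),\Theta_V)$. Its paths are continuous if those
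of $M$ are.
\end{itemize}
\end{thm}

\begin{proof}
(i) Assume (M), and let $\|\gamma\|\le K\in\N$. Enumerate the points of $\gamma$ by
non-decreasing distance from $x_0$, and sort them into $K$ classes by the residue
of the index modulo $K$. Each class has norm at most $1$. By (M) and monotone
convergence, $\EE^\gamma S(r,[s,T))\le CV(r)$ with $C$ independent of $r$.
Lemma~\ref{conc} gives $\sup_{s\le t<T}\|\gamma_t\|<\infty$ a.s., as required.

Now suppose that (M) fails for some $s$ and $T$. By Theorem~\ref{kernels}, we may
assume that (K) holds. Choose $\eta_n\in\mathcal U$ and $r_n$ with
$\EE^{\eta_n}S(r_n,[s,T))\ge n4^nV(r_n)$. Divide $[s,T)$ into $n$ intervals of
length $\ell_n:=(T-s)/n$. One of them satisfies
$$\EE^{\eta_n}S\big(r_n,[a_n,a_n+\ell_n)\big)\ge4^nV(r_n).$$
Let $(w_n)$ enumerate $\Q\cap(0,s/2)$, and put $u_n:=a_n-w_n\in[s/2,T]$. Let
$\Sigma_n$ consist of the shifted paths $(\xi^i_{u_n+t})_{t\ge0}$ of the particles
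started from $\eta_n$. By the Markov property, $\Sigma_n$ is a system with
intensity $\eta_np_{u_n}$. The norms of these intensities are bounded, by the last
claim of Theorem~\ref{kernels}. Hence Lemma~\ref{glue} applies with
$I_n:=[w_n,w_n+\ell_n)$ and gives a configuration $\gamma\in\Theta_V$.

Every non-empty open subinterval of $(0,s/2)$ contains infinitely many $I_n$. By
Lemma~\ref{baire}, $\PP^\gamma$-a.s.\ we have $\|\gamma_t\|=\infty$ for a dense set
of $t\in(0,s/2)$. So $\Theta_V$ is not invariant.

(ii) Assume (H) and (M), and let $\gamma\in\Theta_V$. By Lemma~\ref{dual},
$\la h_{r,T},\gamma\ra<\infty$. So a.s., for all $r$ and $T$, only finitely many
particles visit $B(r)$ before time $T$. For continuous $\varphi$ with compact
support, $\la\varphi,\gamma_t\ra$ is thus locally a finite sum of cadlag functions.
Therefore $\gamma_t$ is vaguely cadlag, and it is continuous if all $\xi^i$ are.
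The norm is vaguely lower semicontinuous, so (i) shows that the left limits also
lie in $\Theta_V$. The Markov property was noted in Section~\ref{sec2}.

Conversely, let $\Theta_V$ be a state space. Then (M) holds by (i). Suppose that
$N(h_{r,T})=\infty$. By Lemma~\ref{dual} and the Borel--Cantelli lemma, there is
$\gamma\in\Theta_V$ from which a.s.\ infinitely many particles visit $B(r)$ before
time $T$. Take a continuous $\varphi$ with compact support and
$\mathbf 1_{B(r)}\le\varphi\le1$. Let $\theta_i\in\{0,1\}$ be fair coin tosses,
independent of each other and of the particles, and put
$$Y_t:=\sum_i\theta_i\varphi(\xi^i_t).$$
Every subconfiguration of $\gamma$ lies in $\Theta_V$. Hence a.s.\ $Y$ has a finite
limit along every monotone sequence in $\Q\cap[0,T]$. This event is measurable,
since it can be expressed through suprema and upcrossing numbers over rational
times. By Fubini's theorem, we can fix the paths so that it holds for almost all
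$(\theta_i)$, all $\gamma_t$ are locally finite, and infinitely many particles
visit $B(r)$ before $T$.

Choose inductively labels $i_n$ and rational times $t_n<T$ such that
$\xi^{i_n}_{t_n}\in B(r)$ and $\varphi(\xi^{i_n}_{t_k})=0$ for $k<n$. Passing to a
subsequence, we may assume that $(t_n)$ is monotone. Flipping $\theta_{i_{n+1}}$
changes $Y_{t_{n+1}}-Y_{t_n}$ by $1$. So $|Y_{t_{n+1}}-Y_{t_n}|\ge1/2$ with
probability at least $1/2$, for every $n$. This contradicts the a.s.\ convergence
of $Y_{t_n}$.
\end{proof}

\begin{rem}\label{simple}
Suppose, as in \cite{KLR}, that particles started at different points a.s.\ never
meet and that $\inf_xp_t(x,X)>0$ for all $t$. Then a simple infinite configuration
stays simple and infinite, so our sufficient conditions apply to the sets used
there.

For necessity we have allowed multiple points. They can be avoided if $M$ is
Feller, $X$ has no isolated points and $W(1)<\infty$. Indeed, the
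finite-dimensional distributions then depend continuously on the starting point.
Hence $h_{r,T}$ is lower semicontinuous, and $F_n(\zeta)$ in \eqref{Fn} is upper
semicontinuous in the points of $\zeta$. We can thus make all points distinct,
moving each by less than $1$, while keeping $\la h_{r,T},\gamma\ra=\infty$ or
$\sum_nF_n(\zeta_n)<\infty$, respectively. The norm grows at most by the factor
$W(1)$. So in this case our conditions are also necessary when only simple
infinite initial configurations are admitted.
\end{rem}

We now reduce (H) and (M) to (K). The speed bound needed for this is the following:
there is $A\ge1$ such that, for all $r\in\N$ and $r^*:=\max\{n:V(n)\le AV(r)\}$,
\begin{equation}\tag{S}
p_u(x,B(r^*))\ge1/A\quad\text{for }x\in B(r),\ 0\le u\le e^{-AV(r)}.
\end{equation}
For example, (S) holds for a jump process whose total jump rate on $B(r)$ is at
most $e^{CV(r)}$, whatever the sizes of the jumps.

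\begin{thm}\label{explicit}
Assume {\rm(S)}. Then $\Theta_V$ is a state space if and only if {\rm(K)} holds.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{kernels}. For sufficiency we use an estimate
of Ottaviani type. Suppose that $p_u(y,U)\ge c$ for all $y\in B(r)$ and
$u\le\delta$, and let $0\le a<b\le a+\delta$. Then
\begin{equation}\label{ott}
P^x\big(\xi_t\in B(r)\text{ for some }t\in[a,b)\big)\le c^{-1}p_b(x,U).
\end{equation}
For a finite set of times in $[a,b)$, this follows from the Markov property, by
decomposing according to the first of these times at which $\xi_t\in B(r)$. Then
let the finite set increase to $\Q\cap[a,b)$.

Assume (K) and (S). If $b-a\le e^{-AV(r)}$ and $\|\eta\|\le1$, then by \eqref{ott}
the number $H$ of particles visiting $B(r)$ during $[a,b)$ satisfies
$$\EE^\eta H\le A\,\eta p_b(B(r^*))\le A^2\|p_b\|V(r).$$
Covering $[0,T)$ by finitely many such intervals and using Lemma~\ref{dual}, we
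obtain (H).

Next, $C:=\sup_{s\le b\le T}\|p_b\|$ is finite by Theorem~\ref{kernels}. Divide
$[s,T)$ into at most $(T+1)e^{AV(r)}$ such intervals, and let $H_j$ be the
corresponding numbers of visitors. Each $H_j$ is a sum of independent indicators,
so $\EE^\eta e^{H_j}\le\exp(2\EE^\eta H_j)$. Since $S(r,[s,T))\le\max_jH_j$,
\begin{equation}\label{expo}
\EE^\eta e^{S(r,[s,T))}\le(T+1)\exp\big[(A+2A^2C)V(r)\big].
\end{equation}
Jensen's inequality gives (M), and Theorem~\ref{general} applies.
\end{proof}

\begin{cor}\label{tail}
Let $W(1)<\infty$. Suppose that, for some $\epsilon>0$, we have
$c:=\inf_xp_\epsilon(x,X)>0$ and
$$\sum_{k=0}^\infty W(2^{k+1})\psi(2^k)<\infty,\quad\text{where }
\psi(R):=\sup_{t\le\epsilon}\sup_{x\in X}p_t\big(x,\{y:\dist(x,y)>R\}\big).$$
Then {\rm(K)} and {\rm(S)} hold, so that $\Theta_V$ is a state space.
\end{cor}

\begin{proof}
Split $X$ into $B(r+1)$ and the shells $B(r+2^{k+1})\setminus B(r+2^k)$, $k\ge0$.
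For $\|\mu\|\le1$ and $t\le\epsilon$, this gives
$$\mu p_t(B(r))\le V(r)\Big(W(1)+\sum_kW(2^{k+1})\psi(2^k)\Big),$$
whence (K). Take $R\in\N$ with $\psi(R)\le c/2$. Then $p_u(x,B(r+R))\ge c/2$ for
$x\in B(r)$ and $u\le\epsilon$. So (S) holds with
$A=\max\{W(R),2/c,\log(1/\epsilon)\}$.
\end{proof}

\begin{rem}
For $\Theta_\alpha$, condition \eqref{doubling} gives $W(n)=O(n^{\alpha m})$, and
\eqref{old} gives $\sum_k2^{k\alpha m}\psi(2^k)<\infty$. Thus
\cite[Theorem~3.1]{KLR} is a special case of Corollary~\ref{tail}.
\end{rem}

\begin{rem}
In the sub-Markov case, \cite{KLR} compensates deaths by births, as in the free
Glauber dynamics. Births can be added here too. Assume (K) and (S). Let new
particles appear at the points of an independent Poisson process with intensity
$\sigma(dx)\,dt$, and suppose that $\mu_T:=\int_0^T\sigma p_u\,du$ has finite norm
for all $T$. This is so in \cite{KLR}, where $\mu_T\le z\,dx$ for a constant $z$.

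By \eqref{ott}, the number of new particles visiting $B(r)$ during an interval
$[a,b)\subset[0,T)$ of length at most $e^{-AV(r)}$ is Poisson with mean at most
$A^2\|\mu_T\|V(r)$. So finitely many of them visit $B(r)$ before $T$, and
\eqref{expo} holds for them with $s=0$ and $C=\|\mu_T\|$. For large $L$, we get
$\PP(S(r,[0,T))>LV(r))\le e^{-V(r)}$. Apply the Borel--Cantelli lemma, using only
the largest $r$ for each value of $V$. It follows that the process with births
also has cadlag paths in $\Theta_V$.
\end{rem}

Even if $\Theta_V$ is not a state space, the dynamics has a canonical one. Define
$$\Gamma_M:=\{\gamma\in\ddot\Gamma:\la h_{r,T},\gamma\ra<\infty
\text{ for all }r,T\in\N\}.$$
By Lemma~\ref{dual}, (H) means that $\Theta_V\subset\Gamma_M$.

\begin{thm}\label{largest}
Let $M$ be a Hunt process. Then $\Gamma_M$ is a state space. If
$\gamma\notin\Gamma_M$, then $\PP^\gamma$-a.s.\ $(\gamma_t)$ is not a cadlag path
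in $\ddot\Gamma$. In particular, $\Gamma_M$ contains every state space.
\end{thm}

\begin{rem}
Let $M$ be Feller, and let $\mu$ be a Radon measure with $\mu p_t\le\mu$ for all
$t$. Then \eqref{ott} applies with $U=B(r+1)$ and a small $\delta$, so
$\la h_{r,T},\mu\ra<\infty$. Hence $\Gamma_M$ carries every point process whose
intensity is at most a multiple of $\mu$. This covers all L\'evy processes, with
$\mu$ the Lebesgue measure.
\end{rem}

\begin{proof}[Proof of Theorem \ref{largest}]
Let $\gamma\in\Gamma_M$. As in Theorem~\ref{general}(ii), the path is a.s.\ cadlag
in $\ddot\Gamma$. Fix $r,T\in\N$. Let $Z^i$ be the cadlag martingale
$$Z^i_t:=\PP^\gamma\big(\xi^i\text{ visits }B(r)\text{ during }[0,2T)
\mid\mathcal F^i_t\big),$$
where $(\mathcal F^i_t)$ is the augmented filtration of $\xi^i$. By the strong
Markov property, $h_{r,T}(\xi^i_\tau)\le Z^i_\tau$ a.s.\ for every stopping time
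$\tau\le T$. By the optional section theorem \cite[Chapter~IV]{DM}, a.s.\
$h_{r,T}(\xi^i_t)\le Z^i_t$ for all $t\le T$. Doob's inequality for the martingales
$\sum_{i\le n}Z^i$ now gives, as $n\to\infty$,
$$\PP^\gamma\Big(\sup_{t\le T}\la h_{r,T},\gamma_t\ra>c\Big)\le
c^{-1}\la h_{r,2T},\gamma\ra .$$
Since $h_{r,T}$ increases with $T$, it follows that $\Gamma_M$ is invariant.

A Hunt process a.s.\ does not jump at a given time. By independence, a.s.\ no two
particles jump simultaneously. Fix such paths and suppose that $(\gamma_t)$ is
cadlag in $\ddot\Gamma$. We claim that only finitely many particles visit $B(r)$
during $[0,T]$. By the Borel--Cantelli lemma, this proves the second assertion.

By compactness, it suffices to prove the claim for a small interval
$J=(t_0-\delta,t_0)$ or $J=(t_0,t_0+\delta)$ at each $t_0$. Let $\zeta$ be the
corresponding one-sided limit of $\gamma_t$. Choose real numbers $b>a>r$ such that
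$\zeta$ does not charge the shell $\{a\le|x|\le b\}$. If $\delta$ is small, then
for all $t\in J$ this shell is empty and the set
$\Lambda(t):=\{i:\xi^i_t\in B(a)\}$ has exactly $\zeta(B(a))$ elements. By right
continuity, $\Lambda(t)\subset\Lambda(t')$ for $t'$ slightly larger than $t$, and
hence $\Lambda(t)=\Lambda(t')$. So if $\Lambda$ changes after a time $t_1\in J$,
there is a first time after $t_1$ at which it differs from $\Lambda(t_1)$. At that
time one particle leaves $B(a)$ and another enters it. Both jump across the shell,
which is impossible. Thus $\Lambda$ is constant on $J$, and the claim follows.
\end{proof}

\section{Examples}\label{sec4}

\subsection{Brownian motion on the configuration space}

\begin{thm}
Let $M$ be the Brownian motion on a complete, connected, non-compact Riemannian
manifold with Ricci curvature bounded below. If $W(1)<\infty$, then $\Theta_V$ is a
state space and the paths are continuous. If the volume is infinite, this applies
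to every $\Theta_\alpha$.
\end{thm}

\begin{proof}
By the comparison theorem for the radial process \cite[Section~3.5]{Hsu}, $M$ is
conservative, and $\dist(x,\xi_t)$ under $P^x$ is stochastically dominated by the
radial part of Brownian motion in a fixed space of constant negative curvature.
Hence $\psi(R)\le Ce^{-cR^2}$ for $\epsilon=1$. As $W(n)\le W(1)^n$,
Corollary~\ref{tail} applies. By the Bishop--Gromov inequality,
$\vol(B(r+1))/\vol(B(r))$ is bounded for $r\ge1$, which gives the last claim.
\end{proof}

\subsection{Free Kawasaki dynamics}

Let $\varkappa$ be a kernel on $X$ with $\lambda:=\sup_x\varkappa(x,X)<\infty$. Let
$M$ be the jump process with generator
$f\mapsto\int(f(y)-f(\cdot))\,\varkappa(\cdot,dy)$.

\begin{thm}\label{kawasaki}
For every $V$, the set $\Theta_V$ is a state space if and only if
$\|\varkappa\|<\infty$.
\end{thm}

\begin{proof}
Condition (S) holds because the rates are bounded. Put
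$q(x,\cdot):=\varkappa(x,\cdot)+(\lambda-\varkappa(x,X))\eps_x$. Then
$p_t=e^{-\lambda t}\sum_nt^nq^n/n!$ and
$\|\varkappa\|\le\|q\|\le\|\varkappa\|+\lambda$. By \eqref{opnorm},
$$te^{-\lambda t}\|\varkappa\|\le\|p_t\|\le e^{t\|\varkappa\|}.$$
Now apply Theorem~\ref{explicit}.
\end{proof}

\subsection{L\'evy particles}

Let $X=\R^d$, $x_0=0$ and $\xi_t=x+L_t$, where $L\not\equiv0$ is a L\'evy process
with L\'evy measure $\nu$. Let $\nu_1$ be the restriction of $\nu$ to $\{|y|>1\}$,
and put $\varkappa(x,U):=\nu_1(U-x)$ and $\lambda:=\nu_1(\R^d)$.

\begin{thm}\label{levy}
{\rm(i)} $\Theta_V$ is a state space if and only if $W(1)<\infty$ and
$\|\varkappa\|<\infty$.

{\rm(ii)} For $\alpha\ge1$, the set $\Theta_\alpha$ is a state space if and only if
\begin{equation}\label{series}
\sum_{n=2}^\infty n^{\alpha d-1}\sup_{|x|\ge n}\nu(B(x,1))<\infty.
\end{equation}
If the series diverges, there is a simple $\gamma\in\Theta_\alpha$ such that, for
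each $t>0$, the measure $\gamma_t$ is $\PP^\gamma$-a.s.\ not locally finite.
\end{thm}

\begin{rem}
If $\nu$ has a radially non-increasing density, then \eqref{series} is equivalent
to $\int|y|^{(\alpha-1)d}\,\nu_1(dy)<\infty$. For $\alpha=1$ this is automatic. In
comparison, \eqref{old} requires $\int|y|^{\alpha d}\,\nu_1(dy)<\infty$. For the
isotropic stable process of index $s\in(0,2)$, the set $\Theta_\alpha$ is a state
space exactly when $\alpha<1+s/d$; for $d\ge2$, no such process satisfies
\eqref{old}. Without monotonicity, \eqref{series} may fail even for $\alpha=1$:
let $\nu$ give mass $k^{-2}$ to a unit ball at distance $2^k$, for each $k$.
\end{rem}

\begin{rem}
In \cite[Theorem~4.2]{KLR}, the letter $\alpha$ denotes both the tail exponent of
the jump kernel and the index of the state space. The proof given there concerns
$\Theta_1$, and the statement has to be read in this way. Indeed, the density
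$(1+|y|)^{-d-\alpha}$ with $\alpha>d\ge2$ violates \eqref{series}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{levy}]
(i) Take $y\ne0$ in the support of $L_1$, so that $c:=P(|L_1-y|<|y|)>0$. For
$r\ge|y|$, put $x:=-ry/|y|$. The measure $V(r+1)\eps_x$ has norm $1$, and
$p_1(x,B(r))\ge c$. Hence $\|p_1\|\ge cV(r+1)/V(r)$. So (K), which is necessary,
implies $W(1)<\infty$.

Assume now that $W(1)<\infty$. Then (S) holds, because
$P(\sup_{u\le1}|L_u|<R)\ge1/2$ for some $R\in\N$. By Theorem~\ref{explicit}, it
remains to show that (K) is equivalent to $\|\varkappa\|<\infty$.

Write $L=L^0+L^1$ with independent summands, where $L^1$ is compound Poisson with
L\'evy measure $\nu_1$. Accordingly, $p_t=p^0_tp^1_t$. The process $L^0$ has
bounded jumps, and so has all exponential moments \cite[Theorem~25.3]{Sato}.
Translation by $y$ has norm at most $W(1)^{|y|+1}$. Therefore
$\|p^0_t\|\le E\,W(1)^{|L^0_t|+1}<\infty$, and
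$\|p_t\|\le\|p^0_t\|e^{t\|\varkappa\|}$. Conversely, choose $R=R(t)\in\N$ with
$P(|L^0_t|<R)\ge1/2$. Considering the event that $L^1$ jumps exactly once, we get
\begin{equation}\label{lower}
p_t(x,B(r+R))\ge\tfrac12\,te^{-\lambda t}\varkappa(x,B(r)).
\end{equation}
Thus $te^{-\lambda t}\|\varkappa\|\le2W(R)\|p_t\|$.

(ii) We may take $V(r)=\lceil r^{\alpha d}\rceil$. Then $V(n)-V(n-1)$ is comparable
to $n^{\alpha d-1}$. Put
$$f(x):=\varkappa(x,B(1))=\nu_1(B(-x,1)),\qquad g(x):=\sup_{|y|\ge|x|/2}f(y).$$
By \eqref{defN}, each of the conditions $N(f)<\infty$ and $N(g)<\infty$ is
equivalent to \eqref{series}.

Assume \eqref{series}. Cover $B(r)$ by at most $C_dr^d$ unit balls with centers in
$B(r)$. This gives $\varkappa(x,B(r))\le C_dr^dg(x)$ for $|x|\ge2r$. For
$\|\mu\|\le1$, Lemma~\ref{dual} and $r^d\le V(r)$ yield
$$\mu\varkappa(B(r))\le\lambda V(2r)+C_dr^dN(g)\le CV(r).$$
So $\|\varkappa\|<\infty$, and (i) applies.

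If \eqref{series} fails, Lemma~\ref{dual} gives $\gamma\in\Theta_\alpha$ with
$\la f,\gamma\ra=\infty$. Since $f$ is lower semicontinuous, we can make $\gamma$
simple by moving its points slightly. By \eqref{lower},
$\gamma p_t(B(1+R(t)))=\infty$ for each $t>0$. By the Borel--Cantelli lemma,
$\gamma_t(B(1+R(t)))=\infty$ a.s.
\end{proof}

\section{Sharpness of the speed bound}\label{sec5}

One might hope that (K) and (H) always suffice. This is false even for the free
Kawasaki dynamics with a symmetric kernel, as soon as the constant $C$ in the rate
bound $e^{CV(r)}$ is allowed to grow.

\begin{thm}\label{sharp}
Let $X=\R^d$, $\alpha\ge1$ and $V(r)=\lceil r^{\alpha d}\rceil$. Let
$\phi:\N\to(0,\infty)$ increase to infinity. There is a conservative jump process
$M$ with a symmetric jump density, whose total jump rate on $B(r)$ is at most
$e^{\phi(r)V(r)}$, with the following properties.
\begin{itemize}
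\item[\rm(i)] Condition {\rm(H)} holds, and $\|p_t\|\le2$ for all $t$.
\item[\rm(ii)] For some simple $\gamma\in\Theta_\alpha$, the set
$\{t:\gamma_t\notin\Theta_\alpha\}$ is $\PP^\gamma$-a.s.\ dense in $(0,\infty)$.
\item[\rm(iii)] There is a jump process $M'$ for which $\Theta_\alpha$ is a state
space and whose kernels satisfy $p'_t(x,B(r))=p_t(x,B(r))$ for all $t$, $x$ and
$r$.
\end{itemize}
\end{thm}

\begin{proof}
For positive integers $r_n$ to be chosen, put
$$R_n:=(n+1)r_n,\qquad K_n:=\frac{V(R_n)}{V(r_n)},\qquad
\lambda_n:=n(2K_n)^{V(R_n)}.$$
Whatever the $r_n$, we have
$1\le(n+1)^{\alpha d}/2<K_n\le\lceil(n+1)^{\alpha d}\rceil$. Also
$\log\lambda_n=\log n+K_n\log(2K_n)V(r_n)$. So we can let $r_n$ grow so fast that
$$r_{n+1}>R_n,\qquad V(R_{n+1})\ge2V(R_n),\qquad
\lambda_n\le e^{\phi(r_n)V(r_n)}.$$
In the open half-space where the first coordinate is positive, choose small balls
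$$A_n\subset\{r_n-1<|x|<r_n\},\qquad D_n\subset\{R_n-1<|x|<R_n\},$$
such that $E_n:=A_n\cup D_n$ satisfies $\vol(E_n)=K_n\vol(A_n)$. Under $M$, a
particle in $E_n$ jumps at rate $\lambda_n$ to a uniform point of $E_n$. Particles
outside $\bigcup_nE_n$ do not move. The jump density
$\sum_n\lambda_n\vol(E_n)^{-1}\mathbf 1_{E_n\times E_n}$ is symmetric, and the
rates obey the stated bound.

(i) Each $h_{r,T}$ has bounded support, so (H) holds. A particle starting outside
$B(r)$ can reach $B(r)$ only if it starts in $D_n$ with $r_n\le r<R_n$. There is at
most one such $n$, and the particle is in $B(r)$ at time $t$ with probability at
most $1/K_n$. For $\|\mu\|\le1$, we obtain
\begin{equation}\label{two}
\mu p_t(B(r))\le V(r)+V(R_n)/K_n\le2V(r).
\end{equation}

(ii) Let $\gamma$ have $V(R_n)$ distinct points in each $D_n$. Then
$\|\gamma\|\le2$. Given the past up to time $t$, the probability that all particles
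from $D_n$ are in $A_n$ at time $t+1/\lambda_n$ is at least
$$\big((1-e^{-1})/K_n\big)^{V(R_n)}\ge n/\lambda_n.$$
On this event, $\|\gamma_{t+1/\lambda_n}\|\ge K_n$. So, for a closed interval $J$
of length $\ell>0$,
$$\PP^\gamma\Big(\sup_{t\in J}\|\gamma_t\|<K_n\Big)\le
(1-n/\lambda_n)^{\lfloor\ell\lambda_n\rfloor}\le e^{1-\ell n}.$$
Since $K_n\to\infty$, a.s.\ $\|\gamma_t\|$ is unbounded on every non-degenerate
interval with rational endpoints. Lemma~\ref{baire} gives (ii).

(iii) Under $M'$, let a particle in $E_n$ jump at rate $\lambda_n$ to a uniform
point of $-E_n$, and let all other particles stay where they are. For $x\in E_n$,
both $p_t(x,B(r))$ and $p'_t(x,B(r))$ equal
$$e^{-\lambda_nt}\mathbf 1_{B(r)}(x)+(1-e^{-\lambda_nt})
\frac{\vol(E_n\cap B(r))}{\vol(E_n)}.$$
For $x\notin\bigcup_nE_n$, both equal $\mathbf 1_{B(r)}(x)$. Under $M'$ each
particle jumps at most once. As in \eqref{two}, for $\eta\in\mathcal U$ the
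expected number of particles that ever visit $B(r)$ is at most $2V(r)$. This
implies (H) and (M) for $M'$, and Theorem~\ref{general} applies.
\end{proof}

\end{document}
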